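\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Simple $5/8$-Approximation Algorithm for\\ Maximum Weight 3-Path Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum weight 3-path packing problem asks for a heaviest way to cover a complete graph with non-negative edge weights by vertex-disjoint paths on three vertices. Zhao and Xiao proved that it can be approximated within $10/17$ in polynomial time, by balancing three algorithms through a linear program. We give a short and elementary proof of their theorem, with the better ratio $5/8$. It uses a single algorithm, which computes two maximum weight matchings and differs in one step from the $7/12$-approximation algorithm of Bar-Noy, Peleg, Rabanca, and Vigan. Each of the two matchings is bounded from below by an edge coloring, and the resulting analysis is tight.
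\end{abstract}

\section{Introduction}
A \emph{3-path} is a path with three vertices and two edges. Let $G$ be a complete graph with non-negative edge weights whose number of vertices $n$ is a multiple of 3. By a \emph{3-path packing} of $G$ we mean a collection of $n/3$ vertex-disjoint 3-paths. The Maximum Weight 3-Path Packing (MW3PP) problem asks for such a collection with the largest total weight.

Zhao and Xiao~\cite{ZX} showed that MW3PP has a polynomial-time $10/17$-approximation algorithm. The purpose of this paper is to give a simple proof of that theorem.

\subsection{Related work}
MW3PP is NP-hard even when all weights are 0 or 1~\cite{KH}. Hassin and Rubinstein~\cite{HR06} reached the ratio $0.5223-\varepsilon$ with a randomized algorithm, and Tanahashi and Chen~\cite{TC} reached $0.5265-\varepsilon$ deterministically. Bar-Noy \emph{et al.}~\cite{BPRV} obtained $7/12$ by contracting a maximum weight perfect matching and computing a second matching in the contracted graph. A scheme of this kind had been used for paths on four vertices in~\cite{HR97}.

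Zhao and Xiao~\cite{ZX} repaired a gap in the analysis of~\cite{BPRV} and raised the ratio to $10/17\approx0.5882$. They add two further algorithms, one of which calls the star packing algorithm of Babenko and Gusakov~\cite{BG}. Their proof distinguishes eight types of optimal paths and ends with a dual solution to a linear program with 55 constraints.

Two recent results on weighted 3-Set Packing, which contains MW3PP, also imply their theorem. Tong and Xu~\cite{TX} obtained $1/1.6908\approx0.5914$ by extending Thiery's layered analysis of local search~\cite{Th}. Wang, Yu, and Yu~\cite{WYY} obtained $2/3-\varepsilon$, the best ratio we know of for MW3PP, with a running time whose exponent is $4^{O(1/\varepsilon)}$. Both algorithms run a local search on a power of the weights and then a second improvement phase. Both proofs unfold a conflict graph into trees and require numerical estimates in several cases.

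\subsection{Our results}
We prove the theorem of Zhao and Xiao with $5/8=0.625$ in place of $10/17$. The algorithm is deterministic, and takes $O(n^3)$ time for even $n$ and $O(n^5)$ time for odd $n$. The ratio is below that of~\cite{WYY}; our contribution is the simplicity of the proof. The only outside results it uses are the polynomial solvability of weighted matching and K\H{o}nig's edge-coloring theorem.

As in~\cite{BPRV}, we take a maximum weight perfect matching $M$, group some of its edges into pairs, and turn each pair into a 3-path. There are two new ingredients. First, a pair may be turned into \emph{any} 3-path on its four vertices, even one that uses neither of its two edges. Second, we use a better lower bound on the weight of $M$. The usual bound compares $M$ with one edge from each optimal path. This leaves a third of the vertices uncovered, and we match some of them with edges of $M$ itself. The weight gained in this way pays exactly for the edges of $M$ that are charged twice in the rest of the analysis. Consequently, no trade-off between different algorithms is needed.

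\section{Preliminaries}\label{sec:pre}
Let $G=(V,E)$ be the input graph and $w:E\to\mathbb{R}_{\geq0}$ its weight function. We write $xyz$ for the 3-path with edges $xy$ and $yz$, and call $y$ its \emph{middle} and $x,z$ its \emph{ends}. Functions on edges are extended to edge sets, paths, and packings by summation. We fix an optimal packing $P^*$ and put $\OPT\coloneqq w(P^*)$.

An edge coloring of a multigraph is \emph{proper} if edges with a common endpoint have different colors. We use two classical facts.
\begin{itemize}
\item In a graph with $O(n)$ vertices and weights of arbitrary sign, a maximum weight perfect matching, if one exists, can be computed in $O(n^3)$ time~\cite{Ga,La}.
\item A bipartite multigraph of maximum degree at most $d$ has a proper edge coloring with $d$ colors (K\H{o}nig's theorem~\cite{Ko}).
\end{itemize}

As in~\cite{ZX}, it is enough to treat even $n$. If $n$ is odd, try each of the $O(n^2)$ 3-paths through a fixed vertex, run the algorithm on the other $n-3$ vertices, and keep the best result. One trial uses a path $T\in P^*$, and a $\rho$-approximation for the rest then gives weight at least $w(T)+\rho\,(\OPT-w(T))\geq\rho\cdot\OPT$. From now on, $n$ is a multiple of 6.

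\section{The Algorithm}
The algorithm has four steps.

\medskip
\noindent\textbf{Step~1.} Compute a maximum weight perfect matching $M$ of $G$.

\noindent\textbf{Step~2.} Let $K$ be the complete graph whose nodes are the $n/2$ edges of $M$. For distinct $e,f\in M$, let $R(e,f)$ be a heaviest 3-path on three of the four endpoints of $e$ and $f$. Give the edge $\{e,f\}$ of $K$ the (possibly negative) \emph{gain}
\[
g(e,f)\coloneqq w(R(e,f))-w(e)-w(f).
\]

\noindent\textbf{Step~3.} Among the matchings of $K$ with exactly $n/6$ edges, compute one of maximum gain, $N$.

\noindent\textbf{Step~4.} Take the path $R(e,f)$ for each $\{e,f\}\in N$. Each of these $n/6$ pairs leaves one spare vertex, and $n/2-n/3=n/6$ edges of $M$ belong to no pair. Extend each unpaired edge to a 3-path with a different spare vertex, and return the resulting packing $P$.
\medskip

For Step~3, add $n/6$ pairwise non-adjacent dummy nodes to $K$, join them to all original nodes by edges of gain 0, and compute a perfect matching of maximum gain. Thus the algorithm takes $O(n^3)$ time.

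\subsection{A note on the previous algorithm}\label{sec:note}
The algorithm of~\cite{BPRV}, as presented in~\cite[Section~3]{ZX}, differs only in Step~2. There, $R(e,f)$ must contain the heavier of $e$ and $f$. The following example, which is not needed for the proof, shows why we drop this restriction.

For $t\geq2$ and $0<\varepsilon<1$, let $G_t$ have the six vertices $x,y,z,x',y',z'$. The four edges of $xyz$ and $x'y'z'$ have weight $t$, the edges $xz$ and $x'z'$ have weight $t-1$, the edge $yy'$ has weight $2+\varepsilon$, and all other edges have weight 0. Then $\OPT\geq4t$. Step~1 finds $M=\{xz,yy',x'z'\}$ of weight $2t+\varepsilon$, since every other perfect matching has weight at most $2t$. Up to symmetry, the restricted algorithm pairs $xz$ with $yy'$ and returns $xyy'$ and $zx'z'$, of total weight $2t+1+\varepsilon$. Taking $t=3$ shows that its ratio is no better than $7/12$.

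\subsection{The analysis}
We begin with the basic estimate for the output, which has the same form as in~\cite{BPRV}.

\begin{lemma}\label{lem:output}
We have $w(P)\geq w(M)+g(N)$.
\end{lemma}
\begin{proof}
A pair $\{e,f\}\in N$ yields a path of weight $w(e)+w(f)+g(e,f)$, and an unpaired edge $e\in M$ yields a path of weight at least $w(e)$.
\end{proof}

For $v\in V$, let $e_v$ be the edge of $M$ at $v$. For $uv\in E\setminus M$, put $g(uv)\coloneqq g(e_u,e_v)$. The edges $uv$ and $e_v$ form a candidate for $R(e_u,e_v)$, so
\begin{equation}\label{eq:gain}
g(uv)\geq w(uv)-w(e_u).
\end{equation}

Our first coloring bounds $g(N)$. It replaces the cycle elimination arguments of~\cite{BPRV,ZX}, which lead to the same factor $1/4$.

\begin{lemma}\label{lem:four}
If a 3-path packing $Q$ uses no edge of $M$, then $g(N)\geq\frac14\,g(Q)$.
\end{lemma}
\begin{proof}
Direct the edges of each path of $Q$ from the middle to the ends, and contract the edges of $M$. This gives a loopless directed multigraph with node set $M$ and $2n/3$ arcs. It suffices to split the arcs into four matchings of size $n/6$, ignoring directions, because each of them has gain at most $g(N)$.

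Every node is of one of three kinds. A \emph{source} consists of two middles, and has four outgoing arcs and no incoming arc. A \emph{sink} consists of two ends, and has two incoming arcs and no outgoing arc. A \emph{mixed} node consists of an end and a middle, and has one incoming and two outgoing arcs.

Suppose that the arcs have no proper 4-coloring, and let $A$ be a minimal set of arcs without one. Every arc of $A$ meets at least four other arcs of $A$, since otherwise we could color it last. Let $S$ be the set of arcs of $A$ with a mixed tail. An arc of $S$ meets at most two other arcs at its tail, so it meets at least two other arcs of $A$ at its head. Hence its head is mixed, and both arcs leaving the head belong to $S$. As a mixed node has only one incoming arc, different arcs of $S$ have different heads. Therefore $|S|\geq2|S|$, and $S$ is empty. Now every arc of $A$ goes from a source to a non-source. So $A$ is bipartite with maximum degree at most 4, contradicting K\H{o}nig's theorem.

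Thus a proper 4-coloring exists, and we balance it by a standard exchange (see, e.g.,~\cite{Mc}). If the color classes do not all have size $n/6$, then one class $C$ is larger than $n/6$ and another class $C'$ is smaller. The components of $C\cup C'$ are alternating paths and even cycles, so one of them is a path with one more arc in $C$ than in $C'$. Exchanging the two colors on this path keeps the coloring proper and moves both sizes one step closer to $n/6$. Repeating this gives the four matchings.
\end{proof}

We now choose $Q$. For $T\in P^*$, let $a_T\geq b_T$ be the weights of the two edges of $T$. Any two edges of a triangle form a 3-path, so by the optimality of $P^*$ no edge between vertices of $T$ is heavier than $a_T$. We divide $P^*$ into two classes. In doing so, we name the vertices of each $T\in P^*$ as $x,y,z$ and call some of them \emph{ports} (see Fig.~\ref{fig:ports}).
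\begin{itemize}
\item $T\in P^*_1$ if no edge of $M$ joins two vertices of $T$. Name the vertices so that $T=xyz$, $w(xy)=a_T$, and $w(yz)=b_T$. The ports are $x$ and $z$.
\item $T\in P^*_2$ if an edge of $M$ joins two vertices of $T$. Name the vertices so that this edge is $xz$. The only port is $y$, which need not be the middle of $T$.
\end{itemize}
Let $Q$ consist of the paths $xyz$, one for each $T\in P^*$. Then $Q$ is a 3-path packing that uses no edge of $M$. We also need two subsets of $M$.
\begin{itemize}
\item $I$ is the set of the edges $xz$ with $T\in P^*_2$.
\item $F$ is the set of edges of $M$ that join two ports.
\end{itemize}
The edge of $M$ at a port always leads to a different path of $P^*$. In particular, no edge of $I$ contains a port.

\begin{figure}[t]
\centering
\begin{tikzpicture}[
  vtx/.style={circle,draw,fill=white,inner sep=2pt},
  port/.style={circle,draw,fill=black,inner sep=2pt},
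  medge/.style={line width=3.5pt,black!25},
  oedge/.style={red,thick}]
\begin{scope}
\draw[medge] (0,0)--(0,-0.6) (1.8,0)--(1.8,-0.6) (0.9,1)--(0.9,1.6);
\draw[oedge] (0,0)--(0.9,1)--(1.8,0);
\node[port,label=left:$x$] at (0,0) {};
\node[vtx,label=right:$y$] at (0.9,1) {};
\node[port,label=right:$z$] at (1.8,0) {};
\node at (0.9,-0.9) {(a)};
\end{scope}
\begin{scope}[xshift=4.2cm]
\draw[medge] (0,0)--(1.8,0) (0.9,1)--(0.9,1.6);
\draw[oedge] (0,0)--(0.9,1)--(1.8,0);
\node[vtx,label=left:$x$] at (0,0) {};
\node[port,label=right:$y$] at (0.9,1) {};
\node[vtx,label=right:$z$] at (1.8,0) {};
\node at (0.9,-0.9) {(b)};
\end{scope}
\begin{scope}[xshift=8.4cm]
\draw[medge] (0,0)--(1.8,0) (0.9,1)--(0.9,1.6);
\draw[oedge] (0.9,1)--(0,0)--(1.8,0);
\node[vtx,label=left:$x$] at (0,0) {};
\node[port,label=right:$y$] at (0.9,1) {};
\node[vtx,label=right:$z$] at (1.8,0) {};
\node at (0.9,-0.9) {(c)};
\end{scope}
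\end{tikzpicture}
\caption{A path $T\in P^*$ (thin red), the edges of $M$ at its vertices (thick gray), and its ports (filled). The path in (a) belongs to $P^*_1$. The paths in (b) and (c) belong to $P^*_2$ and are treated together.}
\label{fig:ports}
\end{figure}

To bound $g(Q)$, we charge the losses in~\eqref{eq:gain} to the edges of $M$, an idea taken from~\cite{ZX}. Here the charges need not be split into fractions.

\begin{lemma}\label{lem:charge}
We have $g(Q)\geq\OPT+\sum_{T\in P^*_2}b_T-w(M)-w(F)-w(I)$.
\end{lemma}
\begin{proof}
For $T\in P^*_1$, two applications of~\eqref{eq:gain} give
\[
g(xy)+g(zy)\geq w(T)-w(e_x)-w(e_z).
\]
For $T\in P^*_2$, both $g(xy)$ and $g(zy)$ equal $g(xz,e_y)$. This number is at least $w(T)-w(xz)-w(e_y)$, because $T$ itself is a candidate for $R(xz,e_y)$. By~\eqref{eq:gain} it is also at least $b_T-w(xz)$, because at least one of $xy$ and $zy$ is an edge of $T$. Adding the two bounds gives
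\[
g(xy)+g(zy)\geq w(T)+b_T-2w(xz)-w(e_y).
\]
Summing over all $T\in P^*$, we obtain
\[
g(Q)\geq\OPT+\sum_{T\in P^*_2}b_T-2w(I)-\sum_{v\text{ a port}}w(e_v).
\]
An edge of $F$ contains two ports, an edge of $I$ contains none, and every other edge of $M$ contains at most one. Hence the last sum is at most $w(M)+w(F)-w(I)$.
\end{proof}

Our second coloring recovers the loss $w(F)+w(I)$.

\begin{lemma}\label{lem:three}
We have $3w(M)\geq w(F)+w(I)+2\sum_{T\in P^*}a_T+\sum_{T\in P^*_1}b_T$.
\end{lemma}
\begin{proof}
Every matching of $G$ extends to a perfect matching, and so has weight at most $w(M)$. It suffices to find three matchings whose total weight is at least the right-hand side.

Say that two edges of $F$ \emph{conflict} if they meet a common path of $P^*$. An edge of $F$ joins two different paths, each with at most one further port, so it conflicts with at most two edges. Greedy coloring therefore splits $F$ into three sets $F_1,F_2,F_3$, each of which covers at most one vertex of each path of $P^*$. Extend each $F_i$ to a larger matching by adding one edge for every $T\in P^*$. If $F_i$ covers a vertex of $T$, add the edge joining the other two vertices. Otherwise, add an edge of $T$ of weight $a_T$.

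For $T\in P^*_1$, the added edge has weight $a_T$ unless $F_i$ covers $x$, in which case it has weight $b_T\leq a_T$. For $T\in P^*_2$, it has weight $a_T$ unless $F_i$ covers $y$, in which case it has weight $w(xz)\leq a_T$. A given vertex is covered by at most one of $F_1,F_2,F_3$. So the three edges added for $T$ have total weight at least $2a_T+b_T$ if $T\in P^*_1$, and at least $2a_T+w(xz)$ if $T\in P^*_2$. Summing over $T$ and adding $w(F_1)+w(F_2)+w(F_3)=w(F)$ proves the lemma.
\end{proof}

\section{The Approximation Ratio}
It remains to add up the bounds.

\begin{theorem}\label{thm:main}
MW3PP has a deterministic polynomial-time $5/8$-approximation algorithm. In particular, it has a polynomial-time $10/17$-approximation algorithm.
\end{theorem}
\begin{proof}
Let $n$ be even. When we add the inequalities of Lemmas~\ref{lem:charge} and~\ref{lem:three}, the terms $w(F)$ and $w(I)$ cancel. Together with Lemmas~\ref{lem:output} and~\ref{lem:four}, this gives
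\[
4w(P)\;\geq\;4w(M)+g(Q)\;\geq\;\OPT+\sum_{T\in P^*}(2a_T+b_T)\;\geq\;\frac52\cdot\OPT,
\]
where the last step uses $2a_T+b_T\geq\frac32(a_T+b_T)=\frac32w(T)$. Hence the algorithm finds a packing of weight at least $\frac58\cdot\OPT$ in $O(n^3)$ time. For odd $n$, the reduction in Section~\ref{sec:pre} gives the same ratio in $O(n^5)$ time. Finally, $5/8>10/17$.
\end{proof}

\begin{remark}
The analysis is tight. On the graph $G_2$ of Section~\ref{sec:note}, the two pairs containing $yy'$ have gain $1$ and the third pair has gain $-1$. Up to symmetry, the algorithm returns $xyy'$ and $zx'z'$, of total weight $5+\varepsilon$, whereas $\OPT\geq8$.
\end{remark}

\section{Conclusion}
Two matching computations suffice to approximate MW3PP within $5/8$, and hence within the ratio $10/17$ of Zhao and Xiao. The main step is Lemma~\ref{lem:three}, which compares the maximum weight matching with mixtures of its own edges and edges of the optimal packing. We do not know whether an equally simple matching algorithm can reach the ratio $2/3-\varepsilon$ that local search gives~\cite{WYY}.

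\end{document}
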